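\documentclass[pra,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\prt}{\partial}

\begin{document}

\title{Nonlinear waves in two-component Bose-Einstein condensates: existence and number of Kowalevski waves with given densities and velocities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Traveling waves of the repulsive Manakov system obey the Kowalevski equations, whose solutions are labeled by the roots of a polynomial. Here the problem is posed in terms of measurable quantities: the mean densities and mean flow velocities of the components, the wave velocity and the wave numbers are prescribed, and the waves with these parameters are counted. It is shown that two components moving with different non-zero speeds relative to the wave carry at most two such waves, periodic or quasi-periodic, and that this bound is attained. For any number of components a density wave is unique and exists exactly when an explicit inequality holds. For polarization waves a second inequality determines when two waves can coexist. The same method bounds the number of stationary states on a ring, and shows that in a box there is exactly one state with given particle numbers and numbers of nodes.
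\end{abstract}

\maketitle

\section{Introduction}

A mixture of two Bose-Einstein condensates (BECs) supports {\it density waves}, in which the components oscillate in phase, and {\it polarization waves}, in which they oscillate in counter-phase. Long trains of nonlinear waves have been produced by counterflow of the components in elongated traps \cite{hamner,hoefer}. The scattering lengths in these experiments are nearly equal, and the usual model for them is the Manakov system \cite{manakov}. For $N$ components it reads
\begin{equation}\label{eq1}
 i\psi_{k,t}+\tfrac12\psi_{k,xx}-\rho\psi_k=0,\qquad k=1,\ldots,N,
\end{equation}
where $\rho=\sum_k\rho_k$ and $\rho_k=|\psi_k|^2$.

Traveling waves of this system have been studied mainly by explicit integration. Elliptic solutions were found in Refs.~\cite{porubov,wright,kamch}, and genus-two formulae for attractive interaction in Ref.~\cite{ceek}. Kamchatnov and Sokolov \cite{ks} treated the general two-component wave with relative motion and unequal chemical potentials. They reduced it to the Kowalevski equations with a polynomial of fifth degree and worked out several cases, among them a dark-dark soliton and its existence condition. For arbitrary $N$ the profile equations form the Garnier system, whose connection with finite-gap potentials is well known \cite{garnier,woj,kostov}.

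In all these solutions a wave is specified by the roots of a polynomial. A condensate, however, is prepared with given mean densities and flow velocities, which are transcendental functions of the roots. The formulae therefore do not tell whether a wave with given velocity and wavelength exists in a given condensate, or how many such waves there are. For one component, questions of this kind are well understood \cite{carr,dagosta,gallay,kfoury}. For two components on a ring, the constraints were imposed on an elliptic ansatz and solved numerically or in limiting cases \cite{smyrnakis,wu}. Trapped multi-component states with given numbers of nodes were continued numerically from the linear limit \cite{wang}. The recent complete classification \cite{guo} concerns decaying states with attractive interaction. We know of no exact count of extended multi-component waves.

In this paper we obtain such a count. Let $n_k$ and $\bar u_k$ be the mean densities and mean flow velocities, let $V$ be the wave velocity, and suppose that the speeds $c_k=|\bar u_k-V|$ are ordered as $0<c_1<\dots<c_N$. We write wave numbers as $2\ka$ and put
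\begin{equation}\label{FB}
 F=\sum_k\frac{n_k}{c_k^2-\ka^2},\qquad
 B=\sum_k\frac{n_k(3c_k^2+\ka^2)}{(c_k^2-\ka^2)^3}.
\end{equation}
Linear waves on the uniform flow correspond to $F=1$. We shall prove that a density wave ($\ka<c_1$) exists if and only if $F>1$, and is then unique. The soliton condition of Ref.~\cite{ks} is the limit $\ka\to0$ of this inequality. For $N=2$ the same criterion holds for polarization waves ($c_1<\ka<c_2$) if $B\geq0$, whereas for $B<0$ two waves can coexist. Our main result is that for $N=2$ there are {\it never more than two waves} with the same parameters, including the general two-mode solutions of the Kowalevski equations. We then apply the method to a ring and, for all $N$, to a box.

We use the comb map of Marchenko and Ostrovskii \cite{mo} and the period-preserving flows of Grinevich and Schmidt \cite{gs}, which are a form of L\"owner's equation \cite{loewner} (see also \cite{ds}). Writing self-consistency conditions in terms of spectral data is familiar from the Peierls-Fr\"ohlich problem \cite{bbeim}. The new ingredients are the factorization (\ref{fact}) and the inequality proved in the Appendix.

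\section{Equations of motion and general solution in physical parameters}

The substitution $\psi_k=\phi_k(\xi)\exp[iVx-i(V^2+E_k)t/2]$, $\xi=x-Vt$, transforms Eq.~(\ref{eq1}) into
\begin{equation}\label{ode}
 -\phi_k''+2\rho\phi_k=E_k\phi_k.
\end{equation}
The currents $\al_k=\mathrm{Im}(\bar\phi_k\phi_k')$ are constant, and the flow velocities are $u_k=V+\al_k/\rho_k$. Until Sec.~\ref{box} we consider bounded solutions with all $\al_k\neq0$ and $E_1<\dots<E_N$. The densities satisfy
\begin{equation}\label{erm}
\begin{split}
 &\tfrac12\rho_k\rho_k''-\tfrac14\rho_k'^2+(E_k-2\rho)\rho_k^2=\al_k^2,\\
 &\rho_k'''=4(2\rho-E_k)\rho_k'+4\rho'\rho_k.
\end{split}
\end{equation}
We put $Q(E)=\prod_k(E-E_k)$ and introduce the polynomial
\begin{equation}\label{M}
 M=Q(E)\Big(1+\sum_k\frac{\rho_k}{E-E_k}\Big)=\prod_{j=1}^N(E-q_j).
\end{equation}
Since $\rho_k>0$, its zeroes interlace, $q_1<E_1<q_2<\dots<q_N<E_N$, and $\rho=\sum_k(E_k-q_k)$. By Eqs.~(\ref{erm}) we have $M'''=4(2\rho-E)M'+4\rho'M$, so that
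\begin{equation}\label{R}
 R(E)=\tfrac12MM''-\tfrac14M'^2+(E-2\rho)M^2
\end{equation}
does not depend on $\xi$. This is a monic polynomial of degree $2N+1$ whose roots add up to $2\sum_kE_k$. Its values at $E_k$ and $q_j$ give
\begin{equation}\label{kow}
 R(E_k)=\al_k^2Q_E^2(E_k),\qquad
 q_j'^2=\frac{-4R(q_j)}{\prod_{i\neq j}(q_j-q_i)^2},
\end{equation}
where the subscript $E$ denotes a derivative. For $N=2$ these are the Kowalevski equations of Ref.~\cite{ks}, where the variables $(E_1+E_2)/2-q_j$ are used.

By Eqs.~(\ref{kow}), a non-constant $q_j$ cannot reach a multiple root of $R$ at finite $\xi$. At a simple root it must turn, because a constant zero of $M$ is a multiple root of (\ref{R}). Since $R(E_k)>0\geq R(q_j)$, each interval $(E_{j-1},E_j)$ contains at least two roots, counted with multiplicity. The number of roots below $E_1$ is odd, and if there were only one, $q_1$ would escape to $-\infty$. Hence there are exactly three roots below $E_1$ and two in each $(E_{j-1},E_j)$. Each $q_j$ therefore either oscillates between simple roots $e_j^-<e_j^+$ or stays at a multiple root. The only exception is a soliton, in which $q_1$ tends to a double lowest root as $\xi\to\pm\infty$. We exclude it until the end of Sec.~\ref{dens}.

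Conversely, take a monic polynomial with this arrangement and sum of roots, and choose $q_j(0)$ at the multiple roots or in the intervals $[e_j^-,e_j^+]$. Equations (\ref{M}) and (\ref{kow}), with a choice of signs, provide initial data for Eq.~(\ref{ode}). The polynomial (\ref{R}) of this solution has the same two leading coefficients as the given one and the same values at the $2N$ points $E_k$, $q_j(0)$. Hence the two polynomials coincide.

Let $S$ be the set of oscillating variables $q_j$, which we call the {\it excited modes}. The root that remains after removing the pairs $e_j^\pm$ and the double roots at the constant $q_j$ is denoted by $e_0$. Equation (\ref{R}) means that $2\rho$ is a finite-gap potential whose spectrum is $[e_0,\infty)$ without the gaps $(e_j^-,e_j^+)$, $j\in S$. We need the following classical facts \cite{dmn,jm,mo,bbeim}, where brackets denote the average over $\xi$.

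(i) Put $P=\langle M\rangle=\prod_j(E-\ga_j)$. The quasi-momentum
\begin{equation}\label{p}
 p(E)=\int_{e_0}^E\frac{P\,dE}{2\sqrt R}
\end{equation}
maps the upper half-plane conformally onto a {\it comb}, that is, the first quadrant with vertical slits $[\ka_j,\ka_j+ih_j]$, $j\in S$. The $j$th gap goes to the $j$th slit, and $\ga_j$ to its tip. Every comb arises in this way from a set of band edges that is unique up to a common shift.

(ii) For real $E$, $\mathrm{Re}\,p/\pi$ is the density of zeroes of a real solution of $-\chi''+2\rho\chi=E\chi$. In a gap, $\mathrm{Im}\,p$ is the exponent of the growing solution.

(iii) The $q_j$ are quasi-periodic with basic wave numbers $2\ka_j$, and $q_j$ makes on average $\ka_j/\pi$ oscillations per unit length. The potential has period $L$ if and only if all $\ka_jL/\pi$ are integers, and then the $q_j$ have this period too.

We count as {\it one wave} all solutions that differ only in the constant phases of $\phi_k$ and in the initial phases of the oscillations of $q_j$. When one mode is excited, the latter freedom is a translation.

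Let $n_k=\langle\rho_k\rangle$, $n=\sum_kn_k$ and $\bar u_k=\langle u_k\rangle$. The phase of $\phi_k$ is monotonic with mean rate $\bar u_k-V$, so (ii) gives $p(E_k)=c_k$. In particular, different $c_k$ always require different $E_k$. Interlacing shows that the wave numbers must satisfy
\begin{equation}\label{order}
 c_{j-1}<\ka_j<c_j,\qquad j\in S,\quad c_0=0.
\end{equation}
The average of Eq.~(\ref{M}) is $P/Q=1-f$, where $f(E)=\sum_kn_k/(E_k-E)$. We thus obtain the {\it self-consistency equations}
\begin{equation}\label{sc}
 f(\ga_j)=1,\qquad j\in S.
\end{equation}
Here $E_k$ and $\ga_j$ are the preimages of $c_k$ and $\ka_j+ih_j$, so the only unknowns are the heights $h_j>0$.

Conversely, let the heights solve Eqs.~(\ref{sc}). The equation $f=1$ has one root below $E_1$ and one in each $(E_{i-1},E_i)$. We take the roots $\ga_i$ with $i\notin S$ as double roots of $R$, and the band edges as its other roots. A common shift $s$ changes the sum of roots by $(2N+1)s$ and $2\sum_kE_k$ by $2Ns$, so a unique shift makes them equal. The resulting wave has $P/Q=1-f$, hence the prescribed densities, and the signs of $\al_k$ are those of $\bar u_k-V$. Therefore {\it the waves with given $n_k$, $\bar u_k$, $V$ and $\ka_j$ are in one-to-one correspondence with the positive solutions of Eqs.~(\ref{sc})}. Their densities are
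\begin{equation}\label{rho}
 \rho_k(\xi)=n_k\prod_{j\in S}\frac{E_k-q_j(\xi)}{E_k-\ga_j}.
\end{equation}

The heights are bounded by the total density. At $E=\ga_j$, which is positive because $\rho\geq0$, put $w^2=\ga_j+2n$. The logarithmic derivative of $(w^2\chi^2+\chi'^2)^{1/2}$ is at most $|w^2+2\rho-\ga_j|/2w=(n+\rho)/w$. Averaging and using (ii), we get
\begin{equation}\label{bound}
 h_j^2\leq 2n.
\end{equation}

To count the solutions of Eqs.~(\ref{sc}) we vary one height at a time. Let $X_j$ be the derivative along the flow that moves every band edge $e$ with velocity $2/(e-\ga_j)$. The differential of $X_jp+2p_E/(E-\ga_j)$ has no poles on the spectral curve and has zero periods around the gaps. This expression is therefore constant, and it vanishes at infinity. It follows that all $\ka_i$ and all $h_i$ with $i\neq j$ are conserved, and
\begin{equation}\label{low}
 X_jz=\frac2{z-\ga_j},\qquad X_j\ga_j=\frac{p_{EEE}(\ga_j)}{p_{EE}(\ga_j)},
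\end{equation}
where $z$ is the preimage of any fixed point of the comb. Also $X_jh_j=-2\,\mathrm{Im}\,p_{EE}(\ga_j)>0$, so $X_j$ is a positive multiple of $\prt/\prt h_j$. The preimages remain continuous at $h_j=0$ by Carath\'eodory's convergence theorem \cite{pomm}, and without slits $E=p^2+\mathrm{const}$.

The velocity of the tip has a useful geometric form. The function $G=(p-\ka_j)p_E/(E-\ga_j)$ is positive near $\ga_j$, and $X_j\ga_j=2G_E/G$ at this point. Since $\ln G$ has a bounded imaginary part in the upper half-plane, the Schwarz formula gives
\begin{equation}\label{tip}
 X_j\ga_j=\int_{-\infty}^\infty\frac{\sigma(E)\,\mathrm{sgn}(E-\ga_j)}{(E-\ga_j)^2}\,dE,
\end{equation}
with $\sigma\,\mathrm{sgn}(E-\ga_j)=(2/\pi)\arg G$. The argument is read off from the comb. One finds $\sigma=0$ on the spectrum and on the $j$th slit, and elsewhere
\begin{equation}\label{sigma}
 \sigma=\frac2\pi\arctan\frac{\mathrm{Im}\,p}{|\mathrm{Re}\,p-\ka_j|}\pm1.
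\end{equation}
The upper sign holds on the imaginary axis and on the sides of the other slits that face the $j$th slit, and the lower sign on their opposite sides. As a function of $p$, the weight $\sigma$ does not depend on $h_j$.

If all modes are excited, every choice of the heights gives a wave, with $n_k=P(E_k)/Q_E(E_k)$. According to Eq.~(\ref{low}),
\[
 X_j\ln|z-z'|=-\frac{2}{(z-\ga_j)(z'-\ga_j)}
\]
for any two preimages $z$, $z'$ other than $\ga_j$. Applying this to each factor of $n_k$ except $E_k-\ga_j$, which is differentiated directly, we arrive at the factorization
\begin{equation}\label{fact}
 X_j\ln n_k=\frac{d_j}{E_k-\ga_j},
\end{equation}
where $d_j=X_jn$ is given by
\begin{equation}\label{d}
\begin{split}
 d_j&=\sum_k\frac2{E_k-\ga_j}-\sum_{i\neq j}\frac2{\ga_i-\ga_j}-X_j\ga_j\\
 &=\prt_E\ln|R/Q^2|\,\big|_{E=\ga_j}.
\end{split}
\end{equation}
The Cauchy matrix $1/(E_k-\ga_j)$ is invertible. Hence the map from the heights to the densities is singular only where some $d_j$ vanishes.

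\section{Nonlinear waves with given densities and velocities}

We begin with one excited mode, the Appelrot-Delone class of Ref.~\cite{ks}, and omit its index. In this case $q=e_0+A^2\mathrm{dn}^2(A\xi,m)$ with $A=2\ka K(m)/\pi$, and $\ga=\langle q\rangle$. By Eq.~(\ref{rho}), the components with $c_k>\ka$ oscillate in phase with the total density and the others in counter-phase.

We regard $f=f(\ga)$ as a function of $h$ at fixed $n_k$. At $h=0$ it equals $F$. If $f>0$, the densities $n_k/f$ satisfy Eq.~(\ref{sc}), and so (\ref{bound}) gives
\begin{equation}\label{decay}
 f\leq 2n/h^2.
\end{equation}
In the variable $v=1/(\ga-E)$, Eq.~(\ref{tip}) becomes
\begin{equation}\label{Y}
 Y\equiv-X\ga=\int_0^\infty\sigma\,dv.
\end{equation}
The weight decreases from $2$ to $1$ on $(0,v_0)$, where $v_0=1/(\ga-e_0)$, and vanishes beyond $v_0$. Hence $0<Y<2v_0$. At $h=0$ we have $\sigma=1+2\theta/\pi$ and $v=\cos^2\theta/\ka^2$ with $0<\theta<\pi/2$, which gives $Y=3/(2\ka^2)$.

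\subsection{Density waves}\label{dens}

Let $\ka<c_1$, with $N$ arbitrary. All differences $E_k-\ga$ are positive, and
\[
 X(E_k-\ga)=\frac2{E_k-\ga}+Y>0.
\]
Thus $f$ decreases strictly from $F$, and it tends to zero by (\ref{decay}). We conclude that {\it a density wave with wave number $2\ka$ exists if and only if
\begin{equation}\label{crit}
 \sum_k\frac{n_k}{(\bar u_k-V)^2-\ka^2}>1,
\end{equation}
and it is then unique.}

The solitons excluded above are described by the same function $f(E)$. A soliton has the same polynomial $R$ as its background, which is a wave with constant $q_1=\ga_1<e_0$. Since $f(E)$ increases below $E_1$, a wave with $1\notin S$ can carry a dark-dark soliton if and only if $f(e_0)>1$. For a uniform background this is (\ref{crit}) with $\ka=0$, in agreement with Ref.~\cite{ks}.

\subsection{Polarization waves}\label{pol}

Now let $N=2$ and $c_1<\ka<c_2$. We denote
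\begin{equation}\label{ab}
 a=\frac1{E_2-\ga},\quad b=\frac1{\ga-E_1},\quad r=\frac{n_1}{n_2},
\end{equation}
so that $f=n_2a-n_1b$ and $Y<2b$. By Eq.~(\ref{low}), the coordinate $v$ of a fixed point of the comb obeys
\begin{equation}\label{Phi}
 Xv=\Phi(v)\equiv Yv^2-2v^3.
\end{equation}
This applies in particular to $v=b$ and $v=-a$. We define $g$ by
\begin{equation}\label{g}
 Y=2(b-a-g),
\end{equation}
so that $b-g=a+Y/2$ and $a+g=b-Y/2$ are positive. Then
\begin{equation}\label{Xf}
 Xf=2n_2b^2(a+g)(r-\Theta),\quad \Theta=\frac{a^2(b-g)}{b^2(a+g)}.
\end{equation}
The behavior of $g$ and $\Theta$ is governed by the quantity
\begin{equation}\label{Z}
\begin{split}
 Z&=XY+2\Phi(g)-2\Phi(b)-2\Phi(-a)\\
 &=XY+4(b-g)(a+g)(2g+b-a).
\end{split}
\end{equation}
Indeed, direct differentiation gives
\begin{equation}\label{Xg}
\begin{split}
 Xg&=\Phi(g)-Z/2,\\
 X\ln\Theta&=\frac Z2\Big(\frac1{b-g}+\frac1{a+g}\Big).
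\end{split}
\end{equation}
It is proved in the Appendix that $Z>0$ whenever $g\geq0$. Hence $g$ can cross zero only downwards, and $\Theta$ increases as long as $g>0$.

Suppose that $f>0$ and $Xf\geq0$ at some $h>0$. Then $\Theta\leq r<a/b$, which implies $g>0$. Consequently $g>0$ on all of $(0,h]$, and $\Theta<r$ on $[0,h)$, so that $f$ increases on this interval. In other words, $f$ may grow on an initial interval, but after that it strictly decreases wherever it is positive. At $h=0$ we have $Xf=-B/(2\ka^2)$, with $B$ defined in (\ref{FB}), so growth with positive values of $f$ requires $B<0$. Together with (\ref{decay}) this yields the complete count.

{\it If $B\geq0$, there is exactly one polarization wave for $F>1$ and none for $F\leq1$. If $B<0$, then $f_*=\sup_hf$ exceeds $F$. There is exactly one wave for $F\geq1$, and for $F<1$ there are two waves, one wave or none according as $f_*>1$, $f_*=1$ or $f_*<1$.}

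For example, take $c_1=1$, $\ka=2$, $c_2=6$ and $n_1=3$. At $n_2=64$ we have $F=1$ and $B=7/32-7/9<0$, so two waves coexist when $n_2$ is slightly less than $64$. The bifurcation from the uniform flow is then subcritical, which never happens for density waves.

\subsection{Two-mode waves}\label{two}

The general solution for $N=2$ has $\ka_1<c_1<\ka_2<c_2$. Every point of the quadrant $h_1,h_2>0$ gives a wave, and we must count the points with prescribed values of $r=n_1/n_2$ and $n$.

First we show that $d_1>0$. For $j=1$ the only positive contribution to (\ref{tip}) comes from $e_2^-<E<\ga_2$, where $\sigma<2$. Hence
\[
 X_1\ga_1<\frac2{E_1-\ga_1}-\frac2{\ga_2-\ga_1},
\]
and Eq.~(\ref{d}) gives $d_1>2/(E_2-\ga_1)$.

Next we define $a$, $b$, $Y$ and $\Phi$ as before, with $\ga=\ga_2$ and $X=X_2$, but now we put $g=1/(\ga_2-\ga_1)$. Then $X_2g=\Phi(g)$ and
\begin{equation}\label{d2}
 d_2=Y-2(b-a-g).
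\end{equation}
At a zero of $d_2$ the relation (\ref{g}) holds and $X_2d_2=Z$. It is proved in the Appendix that $Z>0$ in this case too. Thus on a line $h_1=\mathrm{const}$ the function $d_2$ vanishes at most once, passing from negative to positive values.

Equation (\ref{fact}) gives
\begin{equation}\label{Xr}
 X_1\ln r>0,\qquad X_2\ln r=-(a+b)d_2.
\end{equation}
The level set $r=r_0$ is therefore a graph $h_1=H(h_2)$ over an open set of values of $h_2$. Its tangent vector is $X_2+\omega X_1$, where $\omega$ has the sign of $d_2$. Hence both $dH/dh_2$ and $dn/dh_2$ have the sign of $d_2$. At a zero of $d_2$ the tangent is $X_2$, so along the graph $d_2$ can again pass only from negative to positive values.

Start at a point of the graph with $d_2\geq0$ and increase $h_2$. Then $d_2>0$, both $H$ and $n$ grow, and the arc continues until $h_2$ or $H$ tends to infinity. By (\ref{bound}), $n\to\infty$. If $H\to\infty$ at a finite value $h_2=h'$, the graph has no points with $h_2\geq h'$. Indeed, a point with such $h_2$ and large $h_1$ lies above a point of the arc, on a line $h_1=\mathrm{const}$ along which $r$ decreases. So $r<r_0$ there, and by (\ref{Xr}) also for all smaller $h_1$.

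It follows that the points of the graph with $d_2\geq0$ form a single arc, on which $n$ is strictly monotonic. The same argument applies when we decrease $h_2$ from a point with $d_2\leq0$: again $H$ and $n$ grow, and $r<r_0$ below the arc. Hence the points with $d_2\leq0$ also form a single arc with strictly monotonic $n$. Each arc contains at most one wave with a given $n$.

It remains to find when waves exist. Let $r_*$ be the supremum of $r$ over the quadrant. By (\ref{Xr}) it is not attained. If $r_0<r_*$, take a point with $r>r_0$ and increase $h_2$ at fixed $h_1$. Since $n\to\infty$, the derivative $d_2=X_2n$ becomes positive and stays so. By (\ref{fact}), $n_1$ then decreases, and so $r\to0$. At the last passage through $r_0$ we have $d_2\geq0$, so the corresponding arc is not empty.

To compute $r_*$ we write
\[
 r=\frac{E_1-\ga_1}{E_2-\ga_1}\cdot\frac ab
\]
and let $h_1\to\infty$. The right part of the comb tends to the quadrant $\mathrm{Re}\,p>\ka_1$ with one slit, and the harmonic measure of the boundary to the left of the first tip tends to zero. The first factor therefore tends to $1$. Thus $r_*=\sup_h(a/b)$ for the one-slit comb of Sec.~\ref{pol}, with $c_k$ and $\ka$ replaced by $c_k-\ka_1$ and $\ka_2-\ka_1$. The value at $h=0$ gives
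\begin{equation}\label{rstar}
 r_*\geq\frac{(\ka_2-\ka_1)^2-(c_1-\ka_1)^2}{(c_2-\ka_1)^2-(\ka_2-\ka_1)^2}.
\end{equation}
For that comb $X\ln(a/b)=2g(a+b)$, so equality holds if $g\leq0$ at $h=0$. We have obtained the following result.

{\it For $n_1/n_2\geq r_*$ there are no two-mode waves. For $n_1/n_2<r_*$ they form at most two branches, each parametrized by the total density $n$. The branch $d_2\geq0$ occupies a half-line of values of $n$, and the branch $d_2<0$ occupies an interval, possibly empty. In particular, there are at most two waves with given $n_k$, $\bar u_k$, $V$, $\ka_1$ and $\ka_2$.}

The bound is attained. If $h_2$ is small and $c_1$ is close to $\ka_2$, then $b$ is large while $a$, $g$ and $Y$ stay bounded, so $d_2<0$. At some larger $h_2$ we have $d_2=0$. At this point $n$ has a strict minimum along the level curve of $r$, and each slightly larger value of $n$ is taken twice.

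\subsection{Condensate on a ring}

Consider two components with particle numbers $n_kL$ on a ring of length $L$, and the states that are stationary in a frame moving with velocity $V$. Let $VL/\pi$ be non-integer. The multiplier in $\phi_k(\xi+L)=e^{-iVL}\phi_k(\xi)$ is then not real, so $\al_k\neq0$ and the winding numbers $m_k$ are well defined. For $m_1\neq m_2$ the speeds $c_k=|2\pi m_k/L-V|$ are different and non-zero, and we order them as before.

By (iii), the states on the ring are exactly the waves found above whose $\ka_j$ are multiples of $\pi/L$. Let $s_1$ and $s_2$ be the numbers of such multiples in $(0,c_1)$ and $(c_1,c_2)$. Besides the uniform flow there are at most $s_1$ density waves, $2s_2$ polarization waves and $2s_1s_2$ two-mode waves. Therefore {\it the number of waves with given particle numbers and winding numbers $m_1\neq m_2$ does not exceed
\begin{equation}\label{ring}
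 (1+s_1)(1+2s_2),
\end{equation}
however large the densities are.}

\subsection{Standing waves in a box}\label{box}

Finally, let $N$ be arbitrary, $V=0$ and $\phi_k(0)=\phi_k(L)=0$, and let $\phi_k$ have $l_k-1$ interior nodes. Up to a constant phase each $\phi_k$ is real, and it is the $l_k$th Dirichlet eigenfunction of the potential $2\rho$. Components with equal $l_k$ are proportional and can be merged, so we assume $l_1<\dots<l_N$. Odd reflections extend the solution to the whole line, with $\rho$ of period $L$.

Equations (\ref{erm})--(\ref{kow}) remain valid with $\al_k=0$. At $\xi=0$ they give $q_k=E_k$ and
\begin{equation}\label{Rbox}
 R=Q^2\Big(E+\sum_k\frac{\phi_k'(0)^2}{E-E_k}\Big).
\end{equation}
Each $E_k$ is a simple root at which $R$ increases, so there is another root in each $(E_{k-1},E_k)$. The minimum of the non-constant periodic function $q_1$ is a simple root below $E_1$, and the number of roots below $E_1$ is even. This accounts for all $2N+1$ roots. Hence all modes are excited, $E_k=e_k^+$, and (ii) gives $\ka_k=\pi l_k/L$.

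Conversely, take a comb with these $\ka_k$ and any heights $h_k>0$. Put $E_k=e_k^+$ and fix the shift by the sum of roots. Then $R$ has the form (\ref{Rbox}) with positive residues, which determine $\phi_k'(0)$ up to sign. By (iii), the solution with $\phi_k(0)=0$ and these slopes has $q_k(L)=E_k$ after $l_k$ oscillations. Since $\phi_k$ vanishes exactly when $q_k=E_k$, it satisfies the boundary conditions and has the required nodes. The states are thus parametrized by $h\in(0,\infty)^N$, and Eqs.~(\ref{bound}), (\ref{fact}) and (\ref{d}) hold for them.

Now $R/Q^2=(E-e_0)\prod_k(E-e_k^-)/(E-e_k^+)$. Pairing the two ends of each band in Eq.~(\ref{d}), we find
\begin{equation}\label{dbox}
\begin{split}
 d_j={}&\frac1{\ga_j-e_0}+\frac1{\ga_j-e_1^-}+\frac1{e_N^+-\ga_j}\\
 &+\sum_{k=1}^{N-1}\frac{e_{k+1}^--e_k^+}{(\ga_j-e_k^+)(\ga_j-e_{k+1}^-)}.
\end{split}
\end{equation}
Every term is positive because $\ga_j$ lies in a gap. The map $h\mapsto(n_1,\ldots,n_N)$ of $(0,\infty)^N$ into itself is therefore a local diffeomorphism.

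It is also proper. Bounded densities give bounded heights by (\ref{bound}), and if $h_j\to0$ while the heights stay bounded, then $E_j-\ga_j\to0$ and $n_j\to0$. A proper local diffeomorphism is a covering, and since the orthant is simply connected, the map is a bijection. Hence {\it for any $N$, any positive particle numbers and any numbers of nodes there is exactly one stationary state in the box, up to constant phases of the components.}

\section{Conclusion}

We have expressed the traveling waves of the Manakov system through the mean densities, the mean flow velocities, the wave velocity and the wave numbers. For two components with different non-zero speeds relative to the wave, the resulting equations have at most two solutions. Density waves are unique for any number of components and obey the simple criterion (\ref{crit}). Polarization and two-mode waves can occur in pairs that merge at a fold. For them the densities, velocities and wave numbers need not identify the wave, and the branch must be specified as well, for instance in a modulation theory. In a box no folds occur, and the particle numbers and nodes label the states completely.

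The positions of the folds and the ends of the two-mode branches are determined here implicitly, through elliptic and hyperelliptic integrals. For $N\geq3$, Eqs.~(\ref{sc}) and (\ref{fact}) apply to all modes, but we have obtained exact counts only for density waves and for the box. The stability of the waves has not been considered.

\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\section*{Appendix}

We prove that the quantity (\ref{Z}) is positive when Eq.~(\ref{g}) holds, both for one slit with $g\geq0$ and for two slits with $g=1/(\ga_2-\ga_1)$. In both cases $Y$ is given by Eq.~(\ref{Y}), and $Y<2b$ by Eq.~(\ref{g}).

Integration by parts gives $Y=\int v\,d\nu$, where $d\nu=-d\sigma$ is a finite measure attached to fixed points of the comb. These points move according to Eq.~(\ref{Phi}), so
\begin{equation}\label{A1}
 XY=\int\Phi\,d\nu=\int_0^b\sigma\,\Phi_v\,dv.
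\end{equation}
On an interval $(s,b)$ with $s\geq0$, the cubic $\Phi$ exceeds its chord by $(v-s)(b-v)(2v+2s+2b-Y)>0$. If $\sigma$ does not increase on this interval, another integration by parts yields
\begin{equation}\label{A2}
 \int_s^b\sigma\,\Phi_v\,dv\geq\frac{\Phi(b)-\Phi(s)}{b-s}\int_s^b\sigma\,dv,
\end{equation}
with strict inequality unless $\sigma$ is constant.

{\it One slit.} With $s=0$, Eq.~(\ref{A2}) gives $XY>-2Yb(a+g)$. For $g\geq0$ the last term in (\ref{Z}) equals
\[
\begin{split}
 (2a+Y)(a+g)(6g+Y)&\geq Y(a+g)(Y+2a+2g)\\
 &=2Yb(a+g).
\end{split}
\]
Hence $Z>0$.

{\it Two slits.} Let $v_0,\ldots,v_4$ be the values of $v=1/(\ga_2-E)$ at $e_0,e_1^-,e_1^+,e_2^-,e_2^+$. Then
\[
 v_4<0<v_0<v_1<g<v_2<b<v_3.
\]
Put $\epsilon=\ka_2-\ka_1$ and $\delta=(2/\pi)\arctan(\epsilon/h_1)$. By Eq.~(\ref{sigma}), $\sigma$ is positive on $(0,v_0)$, zero on $(v_0,v_1)$ and negative on $(v_1,g)$. On $(g,b)$ it does not increase and is at most $2-\delta$. We need two further facts.

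The first is that $Y>0$. The function $\zeta(E)=[(p-\ka_2)^2+h_2^2]^{1/2}$ maps the upper half-plane into itself, is real and analytic for $E>e_1^+$, and grows as $\sqrt E$. Its Herglotz representation has a non-zero measure supported on $E\leq e_1^+$, so $\zeta_E>0$ and $\zeta_{EE}<0$ at $\ga_2$. Expanding $p$ at this point and using Eq.~(\ref{low}), we get $Y=-3\zeta_{EE}/\zeta_E>0$.

The second is the estimate
\begin{equation}\label{A3}
 \int_{v_1}^g|\sigma|\,dv\leq2\delta g.
\end{equation}
On $(v_1,g)$ the height $\eta=\mathrm{Im}\,p$ grows from $0$ to $h_1$. By Eq.~(\ref{p}), $d\eta/dv=W(v)/\sqrt{v-v_1}$, where $W$ is a positive multiple of
\[
 \frac{g-v}{\sqrt{(v_2-v)(v_3-v)}}\cdot\frac1{v^{3/2}\sqrt{(v-v_0)(v-v_4)}}.
\]
Both factors decrease, so $\eta/\sqrt{v-v_1}$ decreases too. By this and the concavity of the arctangent,
\[
 |\sigma|=\frac2\pi\arctan\frac\epsilon\eta\leq\frac{\delta h_1}{\eta}\leq\delta\sqrt{\frac{g-v_1}{v-v_1}},
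\]
and integration gives (\ref{A3}).

Now let $D=\int_g^b(2-\sigma)\,dv$. The bound on $\sigma$ and Eqs.~(\ref{Y}), (\ref{g}) give
\begin{equation}\label{A4}
 D\geq\delta(b-g),\qquad D=2a+\int_0^g\sigma\,dv.
\end{equation}
By Eq.~(\ref{g}), the chord of $\Phi$ on $(g,b)$ has slope $-C$, where
\[
 C=\Lambda+2a(b-g),\qquad \Lambda=2g(2a+2g+b),
\]
and the last term in (\ref{Z}) equals $(b-g)(2C-4a^2)$. Equation (\ref{A2}) with $s=g$ therefore yields
\[
 Z\geq CD-4a^2(b-g)+\int_0^g\sigma\,\Phi_v\,dv.
\]
Using the second relation in (\ref{A4}), we obtain for any $\la\geq0$
\begin{equation}\label{A5}
 Z\geq(\Lambda-\la)D+\int_0^g\sigma\,[2a(b-g)+\la+\Phi_v]\,dv.
\end{equation}

We choose $\la=\max\{0,-\Phi_v(v_0)\}$. Since $\Phi_v=2v(Y-3v)$ and $Y>0$, we have $\la<6g^2<\Lambda$. By concavity $\la+\Phi_v\geq0$ on $(0,v_0)$, so this interval contributes a non-negative amount to (\ref{A5}).

If $\la>0$, then $\la+\Phi_v\leq0$ for $v>v_0$. Equations (\ref{A3})--(\ref{A5}) give
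\[
 Z\geq\delta(b-g)(4g^2+2bg-\la)>0.
\]
If $\la=0$, we use $\Phi_v\leq Y^2/6<b(b-g)$, which follows from $0<Y<2(b-g)$, and obtain
\[
 Z\geq\delta(b-g)(\Lambda-4ag-2bg)=4\delta g^2(b-g)>0.
\]
This completes the proof.

\end{document}
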